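\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\ovr}{\overline{\varrho}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\me}{\vc{m}_\ep}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Divh}{\operatorname{div}_h}
\newcommand{\curlh}{\operatorname{curl}_h}
\newcommand{\Grad}{\nabla_x}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DC}{C^\infty_c}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\I}{\mathrm{i}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Correlations in compressible rotating fluids]{Two-point correlations and the singular limit for compressible rotating fluids}
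\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feireisl, Gallagher and Novotn\'y on the quasi-geostrophic limit of a viscous compressible rotating fluid with ill-prepared data. The RAGE theorem is replaced by the product rule and a $4\times4$ determinant, applied to the two-point correlation of the solution. The whole family of solutions converges, without extra regularity of the data.
\end{abstract}

\maketitle

\section{Introduction}
\label{i}

A viscous barotropic fluid whose Mach and Rossby numbers both equal $\ep$ obeys the system
\begin{gather}
\partial_t \vr + \Div(\vr\vu) = 0, \label{i1}\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \frac1\ep\,\vc g\times\vr\vu + \frac1{\ep^2}\Grad p(\vr) = \Div\mathbb S(\Grad\vu) \label{i2}
\end{gather}
for the density $\vr$ and the velocity $\vu$, where $\vc g=[0,0,1]$ and
\[
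\mathbb S(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big),\qquad \mu>0 .
\]
The fluid fills the slab $\Omega=\R^2\times(0,1)$ and slips freely along its walls:
\begin{equation}\label{i3}
\vu\cdot\vc n=0,\qquad [\mathbb S\vc n]\times\vc n=0\qquad\text{on }\partial\Omega .
\end{equation}
The initial data are \emph{ill-prepared}: for a constant $\ovr>0$,
\begin{equation}\label{i4}
\begin{gathered}
\vr(0,\cdot)=\vr_{0,\ep}=\ovr+\ep r_{0,\ep},\qquad \vu(0,\cdot)=\vu_{0,\ep},\\
\{r_{0,\ep}\}_{\ep>0},\ \{\vu_{0,\ep}\}_{\ep>0}\ \text{ bounded in } L^2\cap L^\infty(\Omega).
\end{gathered}
\end{equation}

The subscript $h$ refers to the horizontal variables $x_h=(x_1,x_2)$. We put
\[
\nabla_h^\perp=[-\partial_{x_2},\partial_{x_1}],\qquad \curlh\vc v=\partial_{x_1}v_2-\partial_{x_2}v_1,\qquad a=\sqrt{p'(\ovr)} .
\]
If $r_\ep=(\vre-\ovr)/\ep$ and $\vue$ have limits $r$ and $\vc U$, the singular terms force the geostrophic balance
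\begin{equation}\label{i5}
\Div\vc U=0,\qquad \ovr\,\vc g\times\vc U+a^2\Grad r=0,
\end{equation}
which in the slab means
\begin{equation}\label{i6}
r=r(t,x_h),\qquad \vc U=[\vc U_h,0],\qquad \vc U_h=\frac{a^2}{\ovr}\nabla_h^\perp r .
\end{equation}
Feireisl, Gallagher and Novotn\'y \cite{FGN} proved that the velocities converge strongly on bounded sets, and that $r$ solves the quasi-geostrophic equation
\begin{equation}\label{i7}
\partial_t\Big(\Delta_h r-\frac1{a^2}r\Big)+\Divh(\vc U_h\,\Delta_h r)=\frac{\mu}{\ovr}\Delta_h^2 r .
\end{equation}

Our aim is an elementary proof of their theorem. The difficulty is to exclude fast oscillations in time, and we do so by doubling the space variable. The system has the form $\ep\partial_tW_\ep+\B W_\ep=o(1)$, where $\B$ has constant coefficients. The product $W_\ep(t,x)\otimes W_\ep(t,y)$ solves a system of the same form with the operator $\B_x+\B_y$. The weak limit $\mathbb K$ of its time integral therefore satisfies $(\B_x+\B_y)\mathbb K=0$. Two waves with independent wave vectors almost never have opposite non-zero frequencies, and this forces $\B_x\mathbb K=0$. Since $\mathbb K$ is a limit of quadratic quantities, the last identity is a statement of \emph{strong} convergence in time.

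Section \ref{w} contains the statement and a comparison with earlier work. The consequences of the energy inequality are collected in Section \ref{a}. The argument just outlined is carried out in Section \ref{aw}, and Section \ref{c} deals with the limit equation.

\section{Preliminaries}
\label{w}

Following \cite{Ebin,FGN}, we remove the walls by reflection. We extend $\vr$ and $\vu_h$ evenly in $x_3$, extend $u_3$ oddly, and treat the data in the same way. From now on
\[
\Omega=\R^2\times\mathcal T^1,\qquad \mathcal T^1=\R/2\mathbb Z .
\]
We give $\mathcal T^1$ measure one, so that integrals of even functions are unchanged. We write $\|\cdot\|_q$ for the $L^q$ norm in space and $\pair{f}{g}=\int_\Omega f\cdot g\dx$. The parameter $\ep$ is small, and constants $C$ do not depend on it.

\subsection{Weak solutions}

The hypotheses on the pressure are those of \cite{FGN}:
\begin{equation}\label{w1}
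\begin{gathered}
p\in C^1[0,\infty),\qquad p(0)=0,\qquad p'>0\ \text{ on }(0,\infty),\\
\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}=p_\infty>0\quad\text{for some }\gamma>\frac32 .
\end{gathered}
\end{equation}
Set
\[
H(\vr)=\vr\int_1^\vr\frac{p(z)}{z^2}\,\mathrm dz,\qquad E(\vr)=H(\vr)-H'(\ovr)(\vr-\ovr)-H(\ovr).
\]
A \emph{weak solution} of \eqref{i1}--\eqref{i4} is a pair
\[
0\le\vr\in L^\infty(0,T;L^\gamma_{\rm loc}(\Omega)),\qquad \vu\in L^2(0,T;W^{1,2}(\Omega;\R^3)),
\]
with the above parities, such that:
\begin{itemize}
\item equations \eqref{i1}, \eqref{i2}, with the initial values $\vr_{0,\ep}$ and $\vr_{0,\ep}\vu_{0,\ep}$, hold against all test functions in $\DC([0,T)\times\Omega)$;
\item for a.a. $\tau\in(0,T)$,
\begin{multline}\label{w2}
\int_\Omega\Big(\frac12\vr|\vu|^2+\frac{E(\vr)}{\ep^2}\Big)(\tau,\cdot)\dx+\int_0^\tau\!\!\int_\Omega\mathbb S(\Grad\vu):\Grad\vu\dx\dt\\
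\le\int_\Omega\Big(\frac12\vr_{0,\ep}|\vu_{0,\ep}|^2+\frac{E(\vr_{0,\ep})}{\ep^2}\Big)\dx .
\end{multline}
\end{itemize}
For their existence, see Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. The renormalized continuity equation, which is part of the definition in \cite{FGN}, will not be needed.

\subsection{Main result}

\begin{Theorem}\label{T}
Let $p$ satisfy \eqref{w1}, and let $\{\vre,\vue\}_{\ep>0}$ be weak solutions of \eqref{i1}--\eqref{i4} in $(0,T)\times\Omega$ with
\[
r_{0,\ep}\to r_0\ \text{ weakly in }L^2(\Omega),\qquad \vu_{0,\ep}\to\vc U_0\ \text{ weakly in }L^2(\Omega;\R^3).
\]
Then, as $\ep\to0$,
\begin{align}
r_\ep&\to r&&\text{weakly-$(*)$ in }L^\infty(0,T;L^2(\Omega)+L^\gamma(\Omega)),\label{w3}\\
\vue&\to\vc U&&\text{weakly in }L^2(0,T;W^{1,2}(\Omega;\R^3)),\label{w4}\\
\vue&\to\vc U&&\text{strongly in }L^2((0,T)\times Q;\R^3)\label{w5}
\end{align}
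for every bounded open $Q\subset\Omega$. The limits satisfy \eqref{i5} and \eqref{i6}. The function $r$ is the only distributional solution of \eqref{i6}, \eqref{i7} in the class
\begin{equation}\label{w6}
L^\infty(0,T;W^{1,2}(\R^2))\cap L^2(0,T;W^{2,2}(\R^2))
\end{equation}
with $r(0,\cdot)=\tilde r$, where $\tilde r\in W^{1,2}(\R^2)$ is the unique solution of
\begin{equation}\label{w7}
\tilde r-a^2\Delta_h\tilde r=\int_0^1 r_0\,\mathrm dx_3-\ovr\,\curlh\int_0^1\vc U_{0,h}\,\mathrm dx_3 .
\end{equation}
\end{Theorem}

This is \cite[Theorem 2.1]{FGN}, slightly strengthened. There, uniqueness and convergence of the whole family are obtained under the further assumption $\curlh\vc U_{0,h}\in L^2(\Omega)$.

\begin{Remark}
We have kept track of all constants, with the sign of the Coriolis force given by \eqref{i2}. The formulas corresponding to \eqref{i7} and \eqref{w7} in the arXiv version of \cite{FGN} are those for $\ovr=a=1$ and the opposite sense of rotation, which is the sense appearing in the weak formulation there. The reflection $x_2\mapsto-x_2$ exchanges the two senses. As a check on \eqref{w7}, it gives $\tilde r=r_0$ when the data already satisfy \eqref{i6}.
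\end{Remark}

\subsection{Related results}

The proof in \cite{FGN} truncates in frequency, represents the solution by Duhamel's formula, and applies the RAGE theorem \cite[Theorem 5.8]{CFKS} on the orthogonal complement of the kernel of $\B$. Fanelli \cite{Fan} adapted this method to capillary fluids. For the inviscid limit with strongly convergent data, Feireisl and Novotn\'y \cite{FN} diagonalize the same operator and use $L^1$--$L^\infty$ decay estimates. The local method of Lions and Masmoudi \cite{LM}, developed for rotating fluids in \cite{GSR,FGGN}, handles the convective term through cancellations, but does not by itself give \eqref{w5}.

The proof below involves no wave group, spectral measure, dispersive estimate or frequency truncation. It also asks less of the source term. The Duhamel argument uses a source of size $O(\ep)$, which the pressure provides if it is $C^2$ near $\ovr$. Hypothesis \eqref{w1} alone gives a source of size $o(1)$, and that is enough here.

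The ideas have the following origins. Detecting eigenfunctions through invariant kernels on a product space is the classical argument for weak mixing in ergodic theory, see Koopman and von Neumann \cite{KvN} and Halmos \cite{Hal}. The same mechanism underlies the RAGE theorem. In fluid mechanics the closest argument is that of M\'etivier and Schochet \cite{MS}, who deduce local decay of acoustic waves from the absence of eigenvalues by means of operator-valued microlocal defect measures. We use a single $L^2$ function of two points instead. The square-root fluctuation of Section \ref{a} is a familiar device in hydrodynamic limits \cite{SR}. The test functions \eqref{aw6} are those of \cite{FGN}, and the uniqueness proof is the standard one for the planar Navier--Stokes system \cite[Chapter III]{Temam}.

\section{Uniform bounds}
\label{a}

We have $E(\ovr)=E'(\ovr)=0$ and $E''(\vr)=p'(\vr)/\vr>0$. Thus $E$ is comparable to $(\vr-\ovr)^2$ near $\ovr$, and to $1+\vr^\gamma$ outside any neighborhood of $\ovr$. Considering these two regions separately, we find for all $\vr\ge0$ and $\delta>0$
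\begin{gather}
|\sqrt\vr-\sqrt{\ovr}|^\beta\le C E(\vr)\qquad\text{for } 2\le\beta\le2\gamma,\label{a1}\\
|p(\vr)-p(\ovr)-a^2(\vr-\ovr)|\le\delta|\sqrt\vr-\sqrt{\ovr}|+C_\delta E(\vr).\label{a2}
\end{gather}
Near $\ovr$, the second inequality is just the differentiability of $p$. Define
\[
s_\ep=\frac{\sqrt{\vre}-\sqrt{\ovr}}{\ep},\qquad \me=\sqrt{\vre}\,\vue,\qquad \pi_\ep=\frac{p(\vre)-p(\ovr)}{\ep}-a^2r_\ep .
\]

By \eqref{i4}, the right-hand side of \eqref{w2} is bounded. Integration by parts gives
\[
\int_\Omega\mathbb S(\Grad\vu):\Grad\vu\dx=\mu\|\Grad\vu\|_2^2+\frac\mu3\|\Div\vu\|_2^2 .
\]
Hence $\|E(\vre)\|_1\le C\ep^2$ for a.a. $t$, and \eqref{a1} with $\beta=2$ yields
\begin{equation}\label{a3}
\operatorname*{ess\,sup}_{t\in(0,T)}\big(\|s_\ep\|_2+\|\me\|_2\big)+\int_0^T\|\Grad\vue\|_2^2\dt\le C .
\end{equation}
From \eqref{a2} we get $\|\pi_\ep\|_{L^1(Q)}\le C\delta|Q|^{1/2}+C C_\delta\,\ep$ for bounded $Q$. As $\delta$ is arbitrary,
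\begin{equation}\label{a4}
\pi_\ep\to0\quad\text{in }L^\infty(0,T;L^1(Q)).
\end{equation}
Next, \eqref{a1} with $\beta=3$ and the Sobolev inequality give
\[
\|\me-\sqrt{\ovr}\,\vue\|_2\le\|\ep s_\ep\|_3\|\vue\|_6\le C\ep^{2/3}\big(\|\vue\|_2+\|\Grad\vue\|_2\big).
\]
For small $\ep$ this implies $\|\vue\|_2\le C(\|\me\|_2+\|\Grad\vue\|_2)$. So $\vue$ is bounded in $L^2(0,T;W^{1,2}(\Omega;\R^3))$, and
\begin{equation}\label{a5}
\me-\sqrt{\ovr}\,\vue\to0\quad\text{in }L^2((0,T)\times\Omega;\R^3).
\end{equation}

The equations are written in terms of $W_\ep$, while the energy controls $Z_\ep$, where
\[
W_\ep=[ar_\ep,\ \vre\vue],\qquad Z_\ep=\sqrt{\ovr}\,[2as_\ep,\ \me].
\]
The two are interchangeable, because $W_\ep-Z_\ep=\ep s_\ep[as_\ep,\me]$. Indeed, by \eqref{a3},
\begin{equation}\label{a6}
\|Z_\ep\|_2\le C,\qquad\|W_\ep-Z_\ep\|_1\le C\ep\qquad\text{for a.a. }t .
\end{equation}

Take any sequence $\ep\to0$; subsequences will not be relabeled. After an extraction, \eqref{w4} holds and, in view of \eqref{a5},
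\begin{equation}\label{a7}
Z_\ep\to Z=[ar,\ \ovr\,\vc U]\quad\text{weakly-$(*)$ in }L^\infty(0,T;L^2(\Omega;\R^4))
\end{equation}
for some $r$. By \eqref{a6}, $r_\ep\to r$ in distributions. Moreover $r_\ep=2\sqrt{\ovr}\,s_\ep+\ep s_\ep^2$, and \eqref{a1} with $\beta=2q$, $q=\min\{2,\gamma\}$, gives $\|\ep s_\ep^2\|_q^q\le C\ep^{2-q}\le C$. Thus $r_\ep$ is bounded in $L^\infty(0,T;L^2+L^\gamma)$, and \eqref{w3} follows.

\section{Propagation of acoustic waves}
\label{aw}

Introduce the formally skew-symmetric operator
\[
\B[\phi,\varphi]=[\,a\Div\varphi,\ a\Grad\phi+\vc g\times\varphi\,].
\]
For $\Phi=[\phi,\varphi]\in\DC(\Omega;\R^4)$, we test \eqref{i1} with $a\phi$ and \eqref{i2} with $\ep\varphi$, and add. The result is
\begin{multline}\label{aw1}
\ep\frac{\mathrm d}{\mathrm dt}\pair{W_\ep}{\Phi}=\pair{W_\ep}{\B\Phi}+\int_\Omega\pi_\ep\Div\varphi\dx\\
+\ep\int_\Omega\big(\me\otimes\me-\mathbb S(\Grad\vue)\big):\Grad\varphi\dx ,
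\end{multline}
with the initial value $\pair{[ar_{0,\ep},\vr_{0,\ep}\vu_{0,\ep}]}{\Phi}$. In particular $\pair{W_\ep}{\Phi}$ belongs to $W^{1,2}(0,T)$, and by \eqref{a6} it is bounded on $[0,T]$ uniformly in $\ep$. By \eqref{a3} and \eqref{a4}, the last two terms of \eqref{aw1} tend to zero in $L^2(0,T)$.

\subsection{Two-point correlations}

The following proposition is the heart of the proof.

\begin{Proposition}\label{P}
For every $\Phi\in\DC(\Omega;\R^4)$,
\[
\int_0^T|\pair{Z_\ep}{\B\Phi}|^2\dt\to0 .
\]
\end{Proposition}

\begin{proof}
The matrix-valued functions
\[
\mathbb K_\ep(x,y)=\int_0^TZ_\ep(t,x)\otimes Z_\ep(t,y)\dt
\]
are bounded in $L^2(\Omega\times\Omega)$, since their norms do not exceed $\int_0^T\|Z_\ep\|_2^2\dt$. It suffices to argue along a subsequence on which they converge weakly, say to $\mathbb K$.

Let $\Phi,\Psi\in\DC(\Omega;\R^4)$. By \eqref{aw1} and the product rule,
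\begin{multline*}
\int_0^T\Big(\pair{W_\ep}{\B\Phi}\pair{W_\ep}{\Psi}+\pair{W_\ep}{\Phi}\pair{W_\ep}{\B\Psi}\Big)\dt\\
=\ep\Big[\pair{W_\ep}{\Phi}\pair{W_\ep}{\Psi}\Big]_{t=0}^{t=T}+o(1)\longrightarrow0 .
\end{multline*}
Estimate \eqref{a6} allows us to replace $W_\ep$ by $Z_\ep$ on the left. Hence $\mathbb K$ is orthogonal to all functions $\B\Phi(x)\otimes\Psi(y)+\Phi(x)\otimes\B\Psi(y)$. Since tensor products of test functions determine a distribution,
\begin{equation}\label{aw2}
\B_x\mathbb K+\B_y\mathbb K=0,
\end{equation}
where $\B_x$ acts on the columns of $\mathbb K$ and $\B_y$ on its rows.

We now take the Fourier transform in $(x,y)$. The dual variables $\xi,\eta$ range over $\R^2\times\pi\mathbb Z$, with the product of Lebesgue and counting measure. Equation \eqref{aw2} becomes
\begin{equation}\label{aw3}
\mathbb B(\xi)\,\widehat{\mathbb K}(\xi,\eta)+\widehat{\mathbb K}(\xi,\eta)\,\mathbb B(\eta)^t=0\qquad\text{for a.a. }(\xi,\eta),
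\end{equation}
with the skew-Hermitian symbol
\[
\mathbb B(\xi)=\begin{bmatrix}
0&\I a\xi_1&\I a\xi_2&\I a\xi_3\\
\I a\xi_1&0&-1&0\\
\I a\xi_2&1&0&0\\
\I a\xi_3&0&0&0
\end{bmatrix}.
\]
Expansion along the last row gives
\begin{equation}\label{aw4}
\det\big(\mathbb B(\xi)+\lambda\big)=a^2\lambda^2|\xi_h|^2+(\lambda^2+1)(\lambda^2+a^2\xi_3^2).
\end{equation}
For fixed $\lambda\neq0$ and fixed $\xi_3$, this vanishes for at most one value of $|\xi_h|$. So for each $\lambda\ne0$, the matrix $\mathbb B(\xi)+\lambda$ is invertible for a.a. $\xi$.

Fix $\eta$ such that \eqref{aw3} holds for a.a. $\xi$. Let $e$ be an eigenvector of $\mathbb B(\eta)^t$, with eigenvalue $\lambda$. Then
\[
\big(\mathbb B(\xi)+\lambda\big)\widehat{\mathbb K}(\xi,\eta)e=0\qquad\text{for a.a. }\xi .
\]
If $\lambda\ne0$, it follows that $\widehat{\mathbb K}(\xi,\eta)e=0$ for a.a. $\xi$. Therefore $\mathbb B(\xi)\widehat{\mathbb K}(\xi,\eta)e=0$ for a.a. $\xi$, whether $\lambda$ vanishes or not. The eigenvectors of the skew-Hermitian matrix $\mathbb B(\eta)^t$ span $\mathbb C^4$. By Fubini's theorem, $\mathbb B(\xi)\widehat{\mathbb K}(\xi,\eta)=0$ almost everywhere, that is, $\B_x\mathbb K=0$. Consequently,
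\[
\int_0^T|\pair{Z_\ep}{\B\Phi}|^2\dt\longrightarrow\iint_{\Omega\times\Omega}\mathbb K(x,y):\big(\B\Phi(x)\otimes\B\Phi(y)\big)\dx\,\mathrm dy=0 .\qedhere
\]
\end{proof}

\subsection{Balanced states}

Proposition \ref{P} and \eqref{a7} imply $\B Z=0$, which is \eqref{i5}.

\begin{Lemma}\label{L}
Let $Y=[aq,\vc v]\in L^2(\Omega;\R^4)$ satisfy $\B Y=0$, with $v_3$ odd in $x_3$. Then $q=q(x_h)\in W^{1,2}(\R^2)$ and $\vc v=[a^2\nabla_h^\perp q,0]$.
\end{Lemma}

\begin{proof}
The equation $a^2\Grad q+\vc g\times\vc v=0$ says that $\partial_{x_3}q=0$ and $\vc v_h=a^2\nabla_h^\perp q$. Then $\Div\vc v=0$ reduces to $\partial_{x_3}v_3=0$, and the odd function $v_3$ vanishes.
\end{proof}

Applied to $Z(t)$, the lemma gives \eqref{i6}. Since $Z\in L^\infty(0,T;L^2)$ and $\vc U\in L^2(0,T;W^{1,2})$, the function $r$ belongs to the class \eqref{w6}.

Equip $W^{1,2}(\R^2)$ with the scalar product
\begin{equation}\label{aw5}
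(q,\psi)_*=\int_{\R^2}\big(q\psi+a^2\nabla_hq\cdot\nabla_h\psi\big)\,\mathrm dx_h ,
\end{equation}
and consider the balanced test functions
\begin{equation}\label{aw6}
\Phi_\psi=[\psi/a,\ \varphi_\psi],\qquad\varphi_\psi=[\nabla_h^\perp\psi,0],\qquad\psi\in\DC(\R^2).
\end{equation}
For $Y$ as in Lemma \ref{L}, we have $\pair{Y}{\Phi_\psi}=(q,\psi)_*$. Furthermore $\B\Phi_\psi=0$ and $\Div\varphi_\psi=0$, so that \eqref{aw1} loses its singular terms:
\begin{equation}\label{aw7}
\frac{\mathrm d}{\mathrm dt}\pair{W_\ep}{\Phi_\psi}=\int_\Omega\big(\me\otimes\me-\mathbb S(\Grad\vue)\big):\Grad\varphi_\psi\dx .
\end{equation}

\subsection{Strong convergence of the velocities}

Let
\[
X=\big\{\Phi\in L^2(\Omega;\R^4)\ \big|\ \pair{Z_\ep-Z}{\Phi}\to0\ \text{ in }L^2(0,T)\big\}.
\]
By \eqref{a6}, $X$ is a closed subspace. It contains:
\begin{itemize}
\item every $\B\Phi$ with $\Phi\in\DC(\Omega;\R^4)$, by Proposition \ref{P} and $\B Z=0$;
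\item every $[0,0,0,\chi]$ with $\chi\in L^2(\Omega)$ even in $x_3$, since the last components of $Z_\ep$ and $Z$ are odd;
\item every $\Phi_\psi$. Indeed, by \eqref{aw7} and \eqref{a3}, the functions $\pair{W_\ep}{\Phi_\psi}$ are bounded in $W^{1,2}(0,T)$, hence precompact in $L^2(0,T)$, and \eqref{a6}, \eqref{a7} identify their limit.
\end{itemize}
Suppose that $Y=[aq,\vc v]$ is orthogonal to $X$. The first two items show that Lemma \ref{L} applies to $Y$. The third gives $(q,\psi)_*=0$ for all $\psi\in\DC(\R^2)$. Thus $q=0$ and $Y=0$, so $X=L^2(\Omega;\R^4)$. Together with \eqref{a5}, this proves
\begin{equation}\label{aw8}
\pair{\vue-\vc U}{\varphi}\to0\ \text{ in }L^2(0,T)\qquad\text{for all }\varphi\in L^2(\Omega;\R^3).
\end{equation}

Now let $Q=(-R,R)^2\times(-1,1)$. Let $\{e_j\}$ be the orthonormal cosine basis of $L^2(Q)$, with Neumann eigenvalues $\kappa_j\nearrow\infty$. For $v\in W^{1,2}(Q)$ and $N\geq2$, Parseval's identity gives
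\[
\|v\|_{L^2(Q)}^2\le\sum_{j<N}\Big|\int_Qv\,e_j\dx\Big|^2+\frac1{\kappa_N}\|\Grad v\|_{L^2(Q)}^2 .
\]
We apply this to the components of $\vue-\vc U$ and integrate in time. By \eqref{aw8} and \eqref{a3},
\[
\limsup_{\ep\to0}\int_0^T\|\vue-\vc U\|^2_{L^2(Q)}\dt\le\frac C{\kappa_N}.
\]
Letting $N\to\infty$ proves \eqref{w5}.

\section{The limit system}
\label{c}

\subsection{Passage to the limit}

We integrate \eqref{aw7} over $(0,\tau)$ and let $\ep\to0$. As functions of $\tau$, the quantities $\pair{W_\ep(\tau)}{\Phi_\psi}$ converge in $L^2(0,T)$ to $(r(\tau),\psi)_*$. Since $\vr_{0,\ep}\to\ovr$ uniformly, their initial values converge to
\[
\int_\Omega\big(r_0\psi+\ovr\,\vc U_{0,h}\cdot\nabla_h^\perp\psi\big)\dx=(\tilde r,\psi)_* .
\]
This equality is the weak form of \eqref{w7}, and it defines a unique $\tilde r\in W^{1,2}(\R^2)$ by the Riesz theorem. By \eqref{a5} and \eqref{w5}, $\me\otimes\me\to\ovr\,\vc U\otimes\vc U$ in $L^1((0,T)\times Q)$ for bounded $Q$. The viscous term converges by \eqref{w4}, and $\Div\mathbb S(\Grad\vc U)=\mu\Delta\vc U$ because $\vc U$ is solenoidal. We obtain, for a.a. $\tau$,
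\begin{equation}\label{c1}
(r(\tau),\psi)_*=(\tilde r,\psi)_*+\int_0^\tau\!\!\int_{\R^2}\mathbb F:\nabla_h\nabla_h^\perp\psi\,\mathrm dx_h\dt,
\end{equation}
where $\mathbb F=\ovr\,\vc U_h\otimes\vc U_h-\mu\nabla_h\vc U_h$. In the sense of distributions, therefore,
\begin{equation}\label{c2}
(1-a^2\Delta_h)\partial_tr=\curlh\Divh\mathbb F .
\end{equation}
By \eqref{i6}, $\Divh\vc U_h=0$ and $\ovr\curlh\vc U_h=a^2\Delta_hr$. Hence
\[
\curlh\Divh\mathbb F=a^2\Divh(\vc U_h\Delta_hr)-a^2\frac\mu{\ovr}\Delta_h^2r,
\]
and \eqref{c2} is equation \eqref{i7} multiplied by $-a^2$.

\subsection{Uniqueness}

We use two standard facts, see \cite[Chapter III, Lemmas 3.3 and 1.2]{Temam}.
\begin{itemize}
\item Ladyzhenskaya's inequality: $\|v\|_4^2\le C\|v\|_2\|\nabla_hv\|_2$ for $v\in W^{1,2}(\R^2)$.
\item If $q\in L^2(0,T;W^{2,2}(\R^2))$ and $\partial_tq\in L^2((0,T)\times\R^2)$, then $q\in C([0,T];W^{1,2}(\R^2))$, and $(q,q)_*$ is absolutely continuous with derivative $2\int_{\R^2}\partial_tq\,(q-a^2\Delta_hq)\,\mathrm dx_h$.
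\end{itemize}

Let $r$ be any solution of \eqref{i6}, \eqref{i7} in the class \eqref{w6}. The first fact gives $\vc U_h\in L^4((0,T)\times\R^2)$, so $\mathbb F\in L^2((0,T)\times\R^2)$. By \eqref{c2} and Plancherel's theorem, $\partial_tr\in L^2((0,T)\times\R^2)$. Thus $r$ is continuous with values in $W^{1,2}(\R^2)$, and for the limit constructed above \eqref{c1} shows that $r(0,\cdot)=\tilde r$. Moreover, at a.a. times, \eqref{c2} may be tested with any function in $W^{2,2}(\R^2)$.

Let $r^1,r^2$ be two such solutions with the same initial value, and let $\vc U^1_h,\vc U^2_h$ be their velocities. Put $q=r^1-r^2$, $\vc v=\vc U_h^1-\vc U_h^2$ and
\[
D(t)=\frac{a^2}{\ovr}(q,q)_*=\frac{a^2}{\ovr}\|q\|_2^2+\ovr\|\vc v\|_2^2 .
\]
We test the difference of the two equations \eqref{c2} with $\psi=(a^2/\ovr)q$, for which $\nabla_h^\perp\psi=\vc v$. The inequalities of H\"older, Ladyzhenskaya and Young give
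\begin{align*}
\frac12D'+\mu\|\nabla_h\vc v\|_2^2
&=\ovr\int_{\R^2}\big(\vc v\otimes\vc U_h^1+\vc U_h^2\otimes\vc v\big):\nabla_h\vc v\,\mathrm dx_h\\
&\le C\big(\|\vc U_h^1\|_4+\|\vc U_h^2\|_4\big)\|\vc v\|_2^{1/2}\|\nabla_h\vc v\|_2^{3/2}\\
&\le\mu\|\nabla_h\vc v\|_2^2+C\big(\|\vc U_h^1\|_4^4+\|\vc U_h^2\|_4^4\big)D .
\end{align*}
The coefficient of $D$ is integrable in time and $D(0)=0$, so $D\equiv0$ by Gronwall's lemma.

Every sequence $\ep\to0$ thus has a subsequence along which \eqref{w3}--\eqref{w5} hold, always with the same limit. Hence the whole family converges, and Theorem \ref{T} is proved.

\end{document}
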